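# VERSAL EMBEDDINGS OF COMPACT 2-PSEUDOCONCAVE CR SUBMANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that on a compact 2-pseudoconcave CR submanifold $M\subset G$ with $H^1(M,T'(G)|_M)=0$, every CR structure close to the induced one in the Lipschitz norm comes from a close embedding, which is half a derivative smoother than the structure. The gain $1/2$ is optimal, no Hölder norm of exponent less than one can replace the Lipschitz norm, and the statement is false for 1-pseudoconcave manifolds.

## 1. INTRODUCTION.

Let $M$ be a compact $C^\infty$ manifold of dimension $d=2\nu+m$, $m\ge1$. A *CR structure* of codimension $m$ on $M$ is a complex subbundle $S\subset\mathbb CT(M)$ of rank $\nu$ such that $S\cap\bar S=0$ and the sections of $S$ are closed under brackets. We admit Lipschitz subbundles, for which the last condition is required almost everywhere. The restriction of the exterior derivative to $S$ is denoted by $\bar\partial_S$.

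A continuous map into a complex manifold $G$ is *CR* if its holomorphic coordinates are annihilated by $\bar\partial_S$ in the sense of distributions. A $C^1$ embedding $f:M\to G$ *induces* $S$ if $S=(df)^{-1}T''(G)$. It is *generic* if in addition $\dim_{\mathbb C}G=\nu+m$.

Let $S_0$ be a CR structure of class $C^1$. A real covector $\theta$ annihilating $S_0$ is called *characteristic*, and the Levi form in its direction is
$$\mathcal L_\theta(Z)=i\,\theta([Z,\bar Z]),\qquad Z\in S_0 .$$
The structure is *$q$-pseudoconcave* if $\mathcal L_\theta$ has at least $q$ negative eigenvalues for every characteristic $\theta\neq0$.

We write $\|\cdot\|_p$ for the $L^p$ norm, $|\cdot|_{\rm Lip}$ for the Lipschitz norm, and $|\cdot|_r$ for the norm of the Hölder–Zygmund space $\Lambda^r$. This space equals $C^r$ for nonintegral $r$ and contains $C^r$ for integral $r$. We fix a smooth subbundle $\mathcal S$ uniformly close to $S_0$ and represent structures near $S_0$ as graphs of bundle maps $\mathcal S\to\mathcal S^\perp$. Norms of $S-S_0$ are those of the difference of these maps. Maps into $G$ are compared in fixed holomorphic charts.

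Let $E$ be the pullback of a holomorphic vector bundle by a CR map. We denote by $H^0(M,E)$ the space of its continuous CR sections. We denote by $H^1(M,E)$ the space of continuous $\bar\partial_{S_0}$-closed $E$-valued $(0,1)$-forms, modulo those of the form $\bar\partial_{S_0}u$ with $u$ continuous. In the situation of Theorem 1, forms of class $C^k$ or $C^\infty$ give the same space when the embedding is smooth enough (Lemma 3.2).

Our main result is the following.

**Theorem 1.** *Let $f:M\to G$ be a $C^2$ embedding that induces a 2-pseudoconcave CR structure $S_0$, and let $H^1(M,f^*T'(G))=0$. Then there exist $\delta,C>0$ such that every Lipschitz CR structure $S$ with $|S-S_0|_{\rm Lip}<\delta$ is induced by an embedding $F:M\to G$ with*
$$|F-f|_{3/2}\le C\,|S-S_0|_{\rm Lip}.$$
*If $S\in\Lambda^r$, $r>1$, then the same $F$ belongs to $\Lambda^{r+1/2}$. In particular, $F$ is $C^\infty$ when $S$ is. If moreover $f\in\Lambda^{r+1}$, then $|F-f|_{r+1/2}\le C_r|S-S_0|_r$.*

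The order of concavity, the norm in the smallness condition, and the gain of regularity are all sharp.

**Theorem 2.** *(a) For each $m\ge1$ there is a compact, generic, real-analytic, 1-pseudoconcave submanifold $M\subset G$ of codimension $m$ with $H^1(M,T'(G)|_M)=0$, and a $C^\infty$ family of CR structures $S_t$, $0\le t\le1$, starting at the induced one, such that:*

$(*)$ *a fixed $C^0$-neighborhood of the inclusion contains no $C^1$ map that is CR for some $S_t$ with $t>0$.*

*(b) There is a compact real-analytic 3-pseudoconcave hypersurface $M\subset G$ with $H^1(M,T'(G)|_M)=0$, and there are $C^\infty$ CR structures $S_t$ satisfying $(*)$, such that $|S_t-S_0|_\alpha\to0$ as $t\to0$ for every $\alpha<1$.*

*(c) Let the embedding $f$ in Theorem 1 be generic and $C^\infty$, and let $r>1$. Then there are CR structures $S$ with $|S-S_0|_r$ arbitrarily small that are not induced by any embedding of class $\Lambda^{r+\tau}$ with $\tau>1/2$.*

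For hypersurfaces the stability problem goes back to R. S. Hamilton [Ha] and G. K. Kiremidjian [Ki]. In higher codimension P. Polyakov [P] proved stability for generic 3-pseudoconcave submanifolds under the same cohomological condition. His preprint assumes that the pseudoconcavity is regular, and obtains a $C^k$ embedding, $k\ge17$, from a small $C^{2k+5}$ deformation.

C. Laurent-Thiébaut [L] reached smooth 2-pseudoconcave manifolds, obtaining a $C^l$ embedding from a small $C^{l+3}$ deformation. Her deformations must be *horizontal*, that is, they must preserve $S_0\oplus\bar S_0$. As she notes, Gray's theorem removes this restriction for Levi nondegenerate hypersurfaces. Theorem 1 removes it in general and replaces the loss of derivatives by a gain. A gain of almost half a derivative was obtained by X. Gong and S. Webster [GW] in the local strictly pseudoconvex problem.

Unstable 1-pseudoconcave manifolds were studied by O. Biquard [Bi] and by J. Brinkschulte and C. D. Hill [BH]. The cohomological condition fails in their examples, whereas it holds in Theorem 2(a).

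The proof of Theorem 1 needs no Nash–Moser iteration. Using an exponential map that is holomorphic on the fibres, we write the condition that $F$ be CR for $S$ as a semilinear equation whose nonlinear term contains no derivatives. We invert the linear part in the sense of least squares, which requires estimates only in degrees $0$ and $1$. The remaining error is then treated as in M. Kuranishi's method [Ku].

For smooth structures, subelliptic and Hölder estimates are due to Hill and Nacinovich [HN] and to Shaw and Wang [SW]. We need estimates that are uniform for Lipschitz coefficients, and we prove them by an $L^p$ version of L. Hörmander's localization [Ho]. The argument also describes the nearby CR maps when the cohomology does not vanish.

**Theorem 3.** *Let $S_0$ be a 2-pseudoconcave CR structure of class $C^1$, let $f:M\to G$ be a CR map of class $C^2$, and put $E=f^*T'(G)$. Then $H^0(M,E)$ and $H^1(M,E)$ are finite dimensional. There exist $\delta>0$, a ball $\mathcal B\subset H^0(M,E)$ centered at $0$, and a $C^0$-neighborhood $\mathcal N$ of $f$ with the following property. For each CR structure $S$ with $\epsilon=|S-S_0|_{\rm Lip}<\delta$ there are a holomorphic map*
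$$\mathrm{ob}_S:\mathcal B\to H^1(M,E)$$
*and distinct maps $F_h:M\to G$, $h\in\mathcal B$, such that:*

1. *$F_h$ is CR for $S$ if and only if $\mathrm{ob}_S(h)=0$, and in that case $|F_h-f|_{3/2}\le C(\epsilon+|h|)$;*
2. *every map in $\mathcal N$ that is CR for $S$ is one of the $F_h$.*

When $H^1(M,E)\ne0$, we do not decide whether every small deformation embeds in some other complex manifold.

## 2. LOCAL ESTIMATES WITH LIPSCHITZ COEFFICIENTS.

We work in a chart $x\in\mathbb R^d$ centered at a point of $M$. Let $Z_j^0=\sum_k a^0_{jk}\partial_k$, $1\le j\le\nu$, be a $C^1$ frame of $S_0$, and let $Z_j=\sum_k a_{jk}\partial_k$ be vector fields with Lipschitz coefficients. For a function $u$ and for a vector $u=(u_1,\dots,u_\nu)$, respectively, put
$$P_0u=(Z_ju)_j,\qquad P_1u=\Big((Z_ju_k-Z_ku_j)_{j<k},\ \sum_j\bar Z_ju_j\Big).\tag{1}$$
In this section either $P=P_0$ and $S_0$ is 1-pseudoconcave, or $P=P_1$ and $S_0$ is 2-pseudoconcave. We write $P=\sum A_k\partial_k$, and $A_k^0$ for the coefficients built from $a^0$.

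The exponent $p$ runs through the finite set $1/p\in\{0,\frac1{4d},\frac2{4d},\dots,\frac12\}$. For $p<\infty$ we define $p^+$ by $1/p^+=1/p-\frac1{4d}$. The operators $\Delta_\lambda$, $\lambda=2,4,8,\dots$, are the Littlewood–Paley multipliers, supported in $\lambda/2\le|\eta|\le2\lambda$. The norm $|u|_r$ is equivalent to $\|u\|_\infty+\sup_\lambda\lambda^r\|\Delta_\lambda u\|_\infty$.

**Proposition 2.1.** *There exist a ball $V$ centered at $0$ and $\delta>0$ with the following property. Let $|a-a^0|_{\rm Lip}<\delta$, let $B$ be a bounded matrix function, let $\chi\in C_c^\infty(V)$, and let $u\in L^2(V)$ satisfy $Pu+Bu=g$.*

*(i) If $u,g\in L^p(V)$, then*
$$\|\Delta_\lambda(\chi u)\|_p\le C\lambda^{-1/2}(\|g\|_p+\|u\|_p).$$
*Consequently $\|g\|_p+\|u\|_p$ controls the norm of $\chi u$ in $L^{p^+}$ if $p<\infty$, in $\Lambda^{1/2}$ if $p=\infty$, and in $W^{1/4,2}$ if $p=2$.*

*(ii) If $B$ and $g$ are Lipschitz, then $|\chi u|_{3/2}\le C(|g|_{\rm Lip}+\|u\|_2)$.*

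*(iii) If $a,B,g\in\Lambda^r$, $r>1$, then $\chi u\in\Lambda^{r+1/2}$. For $B=0$,*
$$|\chi u|_{r+1/2}\le C_r\big(|g|_r+(1+|a|_r)\|u\|_{C^1}\big).$$

*The constants in (i) and (ii) depend on $\chi$ and on the corresponding norm of $B$, but not on $a$.*

The proof uses three lemmas. The first concerns a model operator. For $c_j\in\mathbb C^d$ and complex-valued linear forms $\ell_j$ on $\mathbb R^d$, put $W_j=c_j\cdot\partial+i\ell_j$. Let $\mathcal P$ be obtained from $P$ by replacing $Z_j$ with $W_j$, and $\bar Z_j$ with $-W_j^*=\bar c_j\cdot\partial+i\bar\ell_j$. The commutators $[W_j,W_k^*]$ are constants and form a Hermitian matrix.

**Lemma 2.2.** *Suppose that the $2\nu$ vectors $c_j,\bar c_j$ are independent. Suppose also that $([W_j,W_k^*])$ has at least one negative eigenvalue if $P=P_0$, and at least two if $P=P_1$. Then*
$$\|v\|_p\le C\|\mathcal Pv\|_p,\qquad v\in C_c^\infty(\mathbb R^d),$$
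*with $C$ locally uniform in $(c,\ell)$.*

**Proof.** Choose linear coordinates $(\zeta,t)\in\mathbb C^\nu\times\mathbb R^m$ with $c_j\cdot\partial=\partial/\partial\bar\zeta_j$. Then $t$ is a parameter. It suffices to prove the estimate on $\mathbb C^\nu$, uniformly in $t$.

A constant unitary change of the $W_j$ makes the commutator matrix diagonal, with entries $\tau_j$. Since $\|W_j^*v\|_2^2=\|W_jv\|_2^2+\tau_j\|v\|_2^2$, we have
$$\|W_jv\|_2^2\ge\tau_j^-\|v\|_2^2,\qquad \tau_j^-=\max(-\tau_j,0).$$
This proves the $L^2$ estimate for $P_0$. For $P_1$, integration by parts gives
$$\|\mathcal Pv\|_2^2=\sum_{j,k}\|W_jv_k\|_2^2+\sum_k\tau_k\|v_k\|_2^2\ \ge\ \sum_k\Big(\sum_{j\ne k}\tau_j^-\Big)\|v_k\|_2^2,$$
and each inner sum is positive.

Let $b\in\mathbb C^\nu$ and $w_b=e^{-\kappa|\zeta-b|}$. Apply the $L^2$ estimate to $w_b^2v$. For small $\kappa>0$ the commutator term is absorbed, and Hölder's inequality yields
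$$\|w_b^2v\|_2\le C\|w_b^2\mathcal Pv\|_2\le C\|w_b\mathcal Pv\|_p .$$

Conjugation by the unimodular function $\exp\big(2i\,\mathrm{Re}\sum\ell_j(b,t)\bar\zeta_j\big)$ turns $W_j$ into $\partial/\partial\bar\zeta_j+i\ell_j(\zeta-b,0)$. The principal symbol of $\mathcal P$ on $\mathbb C^\nu$ is injective. Interior elliptic estimates therefore give, uniformly in $b$ and $t$,
$$\|v\|_{L^p(|\zeta-b|<1)}\le C\big(\|\mathcal Pv\|_{L^p(|\zeta-b|<2)}+\|v\|_{L^2(|\zeta-b|<2)}\big)\le C\|w_b\mathcal Pv\|_p .$$
Taking the $L^p$ norm in $b$ finishes the proof. $\square$

**Lemma 2.3.** *There exist $\sigma_1,C_1>0$ with the following property. Let $U$ be a ball centered at $0$ on which*
$$|a-a^0(0)|+|\nabla a-\nabla a^0(0)|\le\sigma\le\sigma_1\quad\text{a.e.}\tag{2}$$
*Then for every characteristic covector $\theta$ at $0$ with $\frac14\le|\theta|\le4$, every $\lambda\ge\lambda_0(U)$, and every $v\in C_c^\infty(\frac12U)$,*
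$$\lambda^{1/2}\|v\|_p\le C_1\big(\|Pv\|_p+\lambda^{-1/2}\|(\nabla-i\lambda\theta)v\|_p\big).\tag{3}$$

**Proof.** Fix $R>1$ and a partition of unity $\chi_\gamma(x)=\chi_0(\lambda^{1/2}x/R-\gamma)$, $\gamma\in\mathbb Z^d$, with centers $x_\gamma=R\lambda^{-1/2}\gamma$. For large $\lambda$, all those that meet the support of $v$ are supported and centered in $U$. Put
$$P_\gamma=\sum_kA_k(x_\gamma)\partial_k+i\lambda\sum_k\theta_k\,\nabla A_k^0(0)\cdot(x-x_\gamma).$$
In the variable $y=\lambda^{1/2}(x-x_\gamma)$ this operator is $\lambda^{1/2}\mathcal P$, with
$$c_j=(a_{jk}(x_\gamma))_k,\qquad \ell_j(y)=\sum_k\theta_k\nabla a^0_{jk}(0)\cdot y .$$
Up to an error $O(\sigma)$, the commutator $[W_j,W_k^*]$ equals $-i\theta([Z_j^0,\bar Z_k^0](0))$. This is the matrix of $\mathcal L_{-\theta}$. The covector $\theta$ ranges over a compact set, so for small $\sigma_1$ Lemma 2.2 gives
$$\lambda^{1/2}\|\chi_\gamma v\|_p\le C\|P_\gamma(\chi_\gamma v)\|_p .$$

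On the other hand,
$$P-P_\gamma=\sum_k\big(A_k(x)-A_k(x_\gamma)\big)(\partial_k-i\lambda\theta_k)+i\lambda\sum_k\theta_k\big(A_k(x)-A_k(x_\gamma)-\nabla A^0_k(0)\cdot(x-x_\gamma)\big).$$
By (2), on the support of $\chi_\gamma$ we have
$$|P_\gamma(\chi_\gamma v)|\le C\Big(|Pv|+R\lambda^{-1/2}|(\nabla-i\lambda\theta)v|+(R\sigma+R^{-1})\lambda^{1/2}|v|\Big),$$
with $C$ independent of $R$ and $U$. The supports have bounded overlap, so we may sum over $\gamma$ in $\ell^p$. Choosing first $R$ large and then $\sigma_1$ small, we absorb the last term and obtain (3). $\square$

We shall use three commutator estimates for operators $P$ with bounded Lipschitz coefficients on $\mathbb R^d$. Here $\varphi\in C_c^\infty(\mathbb R^d)$, and $C^{0,1}={\rm Lip}$:
$$\|[P,\varphi(D/\lambda)]u\|_p\le C\|u\|_p,\tag{4}$$
$$\|[P,\Delta_\lambda]u\|_\infty\le C\lambda^{-s}\|u\|_{C^{0,s}},\qquad 0<s\le1,\tag{5}$$
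$$\|[P,\Delta_\lambda]u\|_\infty\le C_s\lambda^{-s}\big(\|\nabla a\|_\infty|u|_s+|a|_s\|\nabla u\|_\infty\big),\qquad s>1.\tag{6}$$
For (4) and (5), write the commutator as
$$\sum_k\int\lambda^dK(\lambda(x-y))\,(A_k(x)-A_k(y))\,\partial_ku(y)\,dy$$
with a Schwartz function $K$, and integrate by parts. For (5), first replace $u(y)$ by $u(y)-u(x)$. Estimate (6) is contained in [BCD, Lemma 2.100].

**Lemma 2.4.** *There exist a ball $V$ and $\delta,\lambda_0>0$ with the following property. If $|a-a^0|_{\rm Lip}<\delta$, then after modifying $a$ outside $V$ by a fixed cutoff, we have*
$$\lambda^{1/2}\|\Delta_\lambda u\|_p\le C\|P\Delta_\lambda u\|_p+C_N\lambda^{-N}\|u\|_p\tag{7}$$
*for all $N$, all $\lambda\ge\lambda_0$, and all $u\in L^p$ supported in $V$.*

**Proof.** We choose $\varepsilon$ and then $\sigma\le\sigma_1$ below. Given $\sigma$, take $U$ and $\delta$ so small that (2) holds on $2U$. Patch $a$ with the constant $a^0(0)$ outside $U$, so that $|a-a^0(0)|\le\sigma$ on $\mathbb R^d$. Put $V=\frac18U$, and fix $\psi\in C_c^\infty(\frac12U)$ with $0\le\psi\le1$ and $\psi=1$ on $\frac14U$.

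Choose finitely many smooth functions $\varphi_l$ whose sum is $1$ on $\{\frac12\le|\eta|\le2\}$. We take $\varphi_l$ supported in the ball of radius $\varepsilon$ about a point $\eta_l$ of this annulus. Put $w=\Delta_\lambda u$ and $w_l=\varphi_l(D/\lambda)w$. The decay of the kernels gives $\|(1-\psi)w_l\|_p\le C_N\lambda^{-N}\|u\|_p$.

Suppose that $\eta_l$ lies within $2\varepsilon$ of a characteristic covector $\theta$ at $0$. Bernstein's inequality gives
$$\|(\nabla-i\lambda\theta)w_l\|_p\le C_2\varepsilon\lambda\|w_l\|_p,$$
with $C_2$ independent of $\varepsilon$. Fix $\varepsilon\le\frac18$ with $C_1C_2\varepsilon\le\frac12$, and apply (3) to $\psi w_l$. We obtain
$$\lambda^{1/2}\|w_l\|_p\le C\big(\|Pw_l\|_p+\|w_l\|_p\big)+C_N\lambda^{-N}\|u\|_p.\tag{8}$$

For the remaining $l$, the symbol $\sum A_k^0(0)\eta_k$ is injective near the support of $\varphi_l$. Hence
$$\lambda\|w_l\|_p\le C_\varepsilon\Big\|\sum_k A_k^0(0)\partial_kw_l\Big\|_p\le C'_\varepsilon\big(\|Pw_l\|_p+\sigma\lambda\|w_l\|_p\big).$$
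Fix $\sigma$ with $C_\varepsilon'\sigma\le\frac12$. Then (8) holds in this case too.

By (4), $\|Pw_l\|_p\le C(\|Pw\|_p+\|w\|_p)$. Summing (8) over $l$ and absorbing $C\|w\|_p$ for large $\lambda$ gives (7). $\square$

**Proof of Proposition 2.1.** We have $P(\chi u)=\chi g-\chi Bu+[P,\chi]u$, and (7) gives
$$\lambda^{1/2}\|\Delta_\lambda(\chi u)\|_p\le C\|\Delta_\lambda P(\chi u)\|_p+C\|[P,\Delta_\lambda](\chi u)\|_p+C_N\lambda^{-N}\|\chi u\|_p.\tag{9}$$
The frequencies $\lambda<\lambda_0$ are controlled by $\|\chi u\|_p$. Together with (4), this proves the estimate in (i). Its consequences follow by summing over $\lambda$, using $\|\Delta_\lambda v\|_{p^+}\le C\lambda^{1/4}\|\Delta_\lambda v\|_p$.

In (ii), repeated use of (i) with nested cutoffs shows that $u$ is locally in $\Lambda^{1/2}$. If $u$ is locally in $C^{0,s}$ with $s\le1$, then (9) and (5) put it locally in $\Lambda^{s+1/2}$. We apply this with $s=\frac12,\frac34,1$.

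In (iii), let $1<s\le r$, and suppose that $u$ is locally in $\Lambda^s$. By (9) and (6), $u$ is locally in $\Lambda^{s+1/2}$. If $B=0$ and $\chi_1=1$ near the support of $\chi$, the product estimate in $\Lambda^s$ gives more precisely
$$|\chi u|_{s+1/2}\le C_s\big(|g|_s+|\chi_1u|_s+(1+|a|_s)\|u\|_{C^1}\big).$$
We start from $s=\min(r,\frac32)$, which is allowed by (ii), and iterate finitely many times. $\square$

## 3. GLOBAL ESTIMATES.

Let $S_0$ and $f$ be as in Theorem 3, and let $E$ be the pullback by $f$ of a holomorphic bundle. We use only local frames of $E$ pulled back from holomorphic frames. Put $\epsilon=|S-S_0|_{\rm Lip}$. All constants below are independent of $S$ when $\epsilon$ is small.

The graph representation identifies each $S$ with $\mathcal S$. Thus forms for different $S$ are sections of the same bundles. Fix a smooth density on $M$, a smooth metric on $\mathcal S$, and a $C^2$ metric on $E$.

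Friedrichs' lemma holds for Lipschitz coefficients: if $u,\bar\partial_Su\in L^2$, then $u$ is a limit of smooth functions in the graph norm. It follows that $\bar\partial_S\bar\partial_Su=0$. It also follows that the Leibniz rule holds for products of bounded functions and forms whose $\bar\partial_S$ is bounded.

Let $\nabla=d+\vartheta$ be a connection on $E$ with $\vartheta\in C^1$ and $\vartheta|_{S_0}=0$. Put $D_S=\bar\partial_S+\vartheta|_S\wedge{}$, so that $D_{S_0}=\bar\partial_{S_0}$. The Lipschitz norm of $\vartheta|_S$ is $O(\epsilon)$, and therefore
$$D_SD_Su=\Omega_Su,\qquad\|\Omega_S\|_\infty\le C\epsilon.\tag{10}$$

Use local orthonormal frames of $\mathcal S$. The operator $D_S$ on sections then has principal part $P_0$. The operator $(D_S,-D_S^*)$ on $(0,1)$-forms has principal part $P_1$. Their zeroth order coefficients are bounded, and differ from those for $S_0$ by $O(\epsilon)$ in $L^\infty$. So Proposition 2.1 applies on a finite cover of $M$.

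Let $\mathcal H^0=\ker D_{S_0}$ and $\mathcal H^1=\ker D_{S_0}\cap\ker D_{S_0}^*$ in the spaces of $L^2$ sections and of $L^2$ forms of type $(0,1)$. Let $\Pi_0,\Pi_1$ be the orthogonal projections onto them. For $j=0,1$ let $\mathcal A_S^j$ be the Banach space of $E$-valued $(0,j)$-forms with finite norm
$$\|u\|_{\mathcal A}=\|u\|_\infty+\|D_Su\|_\infty .$$
By Proposition 2.1, the elements of $\mathcal A^0_S$ and $\mathcal H^1$ are continuous, and $\mathcal H^0=H^0(M,E)\subset\Lambda^{3/2}$.

**Proposition 3.1.** *The spaces $\mathcal H^0$ and $\mathcal H^1$ are finite dimensional. For small $\epsilon$, sections $u$ and $(0,1)$-forms $\alpha$ of class $L^2$ satisfy*
$$\|u\|_2\le C(\|D_Su\|_2+\|\Pi_0u\|_2),\tag{11}$$
$$\|\alpha\|_2\le C(\|D_S\alpha\|_2+\|D_S^*\alpha\|_2+\|\Pi_1\alpha\|_2).\tag{12}$$
*There is a linear operator $R_S:\mathcal A^1_S\to\mathcal A^0_S\cap\ker\Pi_0$, bounded uniformly in $S$, such that $R_SD_Su=u$ for $u\in\mathcal A_S^0\cap\ker\Pi_0$. The remainder $\beta=\alpha-D_SR_S\alpha$ satisfies*
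$$\|D_S^*\beta\|_\infty\le C\epsilon\|\beta\|_2.\tag{13}$$

**Proof.** By Proposition 2.1(i) with $p=2$, sequences bounded in the graph norms are precompact in $L^2$, even when $S$ varies. This gives finite dimensionality.

If (12) failed, there would be $S_k\to S_0$ and forms $\alpha_k$ of norm one for which the right side tends to $0$. A subsequence converges in $L^2$ to a form $\alpha$ of norm one with $\Pi_1\alpha=0$. Pairing with $C^1$ test forms shows that $\alpha\in\mathcal H^1$, a contradiction. The proof of (11) is the same.

By (11), the $L^2$ operator $D_S$ restricted to $\ker\Pi_0$ is injective and has closed range. Define $u=R_S\alpha\in\ker\Pi_0$ by requiring that $D_Su$ be the orthogonal projection of $\alpha$ onto this range. Then $\|u\|_2+\|\beta\|_2\le C\|\alpha\|_2$.

For every $C^1$ section $v$ we have
$$(\beta,D_Sv)=(\beta,D_S\Pi_0v)=(\beta,(D_S-D_{S_0})\Pi_0v).$$
The space $\mathcal H^0$ is finite dimensional and consists of $C^1$ sections. Hence $D_S^*\beta\in\mathcal H^0$, and (13) holds.

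Finally, by (10),
$$D_Su=\alpha-\beta,\qquad D_S\beta=D_S\alpha-\Omega_Su .$$
Suppose that $\|u\|_p+\|\beta\|_p\le C\|\alpha\|_{\mathcal A}$ for some $p<\infty$. These equations and (13) bound $D_Su$, $D_S\beta$ and $D_S^*\beta$ in $L^p$. Proposition 2.1(i) then gives the same bound with $p^+$ in place of $p$. After $2d$ steps we reach $p=\infty$, so that $\|u\|_{\mathcal A}\le C\|\alpha\|_{\mathcal A}$. $\square$

**Lemma 3.2.** *The natural map $\mathcal H^1\to H^1(M,E)$ is an isomorphism. Suppose that $S_0$ and $f$ are of class $C^{k+1}$, $1\le k\le\infty$. Then $H^1(M,E)$ can be computed with forms and sections of class $C^k$.*

**Proof.** Exact forms are orthogonal to $\mathcal H^1$ by Friedrichs' lemma. If $\alpha$ is continuous and closed, then $\alpha-D_{S_0}R_{S_0}\alpha\in\mathcal H^1$ by (10) and (13). This proves the first statement.

For the second, take a $C^{k+1}$ metric on $E$. The zeroth order coefficients are then of class $C^k$. By Proposition 2.1(ii),(iii), the forms in $\mathcal H^1$ are $C^k$, and $\bar\partial_{S_0}u\in C^k$ implies $u\in C^k$. $\square$

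**Remark 3.3.** The statements about sections use only 1-pseudoconcavity. In that case (11) and Proposition 2.1 give
$$\|u\|_\infty\le C\|\bar\partial_{S_0}u\|_\infty\qquad\text{for }u\in\ker\Pi_0 .$$
Hence a uniform limit of continuous exact forms is exact. Also, for smooth $S_0$ and $f$, the condition $H^1(M,E)=0$ implies that closed $C^k$ forms have $C^k$ primitives for every $1\le k\le\infty$. So the example in Theorem 2(a) satisfies the cohomological condition in the form used in [P].

## 4. THE EQUATION FOR CR MAPS.

From now on $E=f^*T'(G)$. We first construct an exponential map that is holomorphic on the fibres. Such maps are a standard tool (cf. [Ka]).

Take holomorphic charts $z^i$ covering $f(M)$ and a subordinate partition of unity $\phi_i$. For $w$ near $f(M)$ and $w'$ near $w$, put
$$\log_w(w')=\sum_i\phi_i(w)\,(dz^i_w)^{-1}\big(z^i(w')-z^i(w)\big)\in T'_w(G).$$
This is smooth in $w$ and holomorphic in $w'$. It vanishes at $w'=w$, where its differential in $w'$ is the identity. Let $\Psi(x,\cdot)$ be the inverse of $\log_{f(x)}$.

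Write $\Psi$ and $f$ in a holomorphic chart of $G$, and use the corresponding frame of $E$. Then $\Psi(x,\xi)=f(x)+\xi+O(|\xi|^2)$ is holomorphic in $\xi$ on a fixed polydisc, with values in $C^2$ functions of $x$.

For a small section $\xi$ of $E$ put
$$F_\xi(x)=\Psi(x,\xi(x)),\qquad J=\partial_\xi\Psi(x,\xi(x)),\qquad\omega_S(\xi)=J^{-1}\bar\partial_SF_\xi .$$
Since $J$ is an isomorphism $E_x\to T'_{F_\xi(x)}(G)$, the $E$-valued $(0,1)$-form $\omega_S(\xi)$ is defined globally. It vanishes exactly when $F_\xi$ is CR for $S$.

No derivatives of $\bar\xi$ appear in the chain rule, so
$$\omega_S(\xi)=\bar\partial_S\xi+\Gamma(x,\xi)|_S,\qquad\Gamma=(\partial_\xi\Psi)^{-1}d_x\Psi.\tag{14}$$
Here $\Gamma$ is holomorphic in $\xi$ and $C^1$ in $x$. We have $\Gamma(x,0)=df$ and
$$\vartheta:=\partial_\xi\Gamma(x,0)=-\partial_\xi^2\Psi(x,0)(df,\cdot\,).$$
The operator $\nabla=d+\vartheta$ is the linearization of $\xi\mapsto J^{-1}dF_\xi$, so it is a connection on $E$. Since $f$ is CR for $S_0$, we have $\vartheta|_{S_0}=0$. We use this connection in Section 3. Formula (14) becomes
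$$\omega_S(\xi)=\omega_S(0)+D_S\xi+N_S(\xi),\qquad |N_S(\xi)|\le C|\xi|^2 .\tag{15}$$

**Proposition 4.1.** *We have $\|\omega_S(0)\|_{\mathcal A}\le C\epsilon$. On a ball in $\mathcal A_S^0$ of radius independent of $S$, formula (15) holds, the map $N_S$ is holomorphic with values in $\mathcal A^1_S$, and*
$$\|N_S(\xi)-N_S(\xi')\|_{\mathcal A}\le C\big(\|\xi\|_{\mathcal A}+\|\xi'\|_{\mathcal A}\big)\|\xi-\xi'\|_{\mathcal A},\tag{16}$$
$$|D_S\omega_S(\xi)|\le C\big(\epsilon+\|\xi\|_{\mathcal A}\big)\,|\omega_S(\xi)|\quad\text{a.e.}\tag{17}$$

**Proof.** The form $\omega_S(0)=df|_S-df|_{S_0}$ has Lipschitz norm $O(\epsilon)$, which gives the first claim.

By the Leibniz rule, the bounded functions with bounded $\bar\partial_S$ on a chart form a Banach algebra. By Cauchy's inequalities, the Taylor coefficients in $\xi$ of $\Psi$, $J^{\pm1}$ and $\Gamma|_S$ have Lipschitz norms at most $C\rho^{-|\gamma|}$. Here $\gamma$ is the multi-index and $\rho>0$ is fixed. These power series therefore converge in the algebra whenever $\|\xi\|_\infty$ is small, and may be differentiated term by term.

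This justifies (14) and (15). It also gives holomorphy and (16), since the series for $N_S$ starts in degree two.

Since $\bar\partial_S\bar\partial_SF_\xi=0$, we have
$$\bar\partial_S\omega_S(\xi)=-J^{-1}\bar\partial_SJ\wedge\omega_S(\xi).$$
The series for $J-I$ has no constant term, so $\|\bar\partial_SJ\|_\infty\le C\|\xi\|_{\mathcal A}$. Together with $\vartheta|_S=O(\epsilon)$, this gives (17). $\square$

## 5. PROOF OF THEOREMS 1 AND 3.

**Proof of Theorem 3.** We identify $H^1(M,E)$ with $\mathcal H^1$ by Lemma 3.2. For $h\in\mathcal H^0$, formula (10) and the equality $D_{S_0}h=0$ give
$$\|h\|_{\mathcal A}\le C|h|,\qquad \|D_Sh\|_{\mathcal A}\le C\epsilon|h| .$$
For $u\in\mathcal A_S^0\cap\ker\Pi_0$, the equation $R_S\omega_S(h+u)=0$ is equivalent to
$$u=-R_S\big(\omega_S(0)+D_Sh+N_S(h+u)\big).\tag{18}$$

Fix a small $\rho>0$, and choose $\mathcal B$ so that $\|h\|_{\mathcal A}\le\rho$ on it. Then take $\delta$ small compared with $\rho$. By Propositions 3.1 and 4.1, the right side of (18) is a contraction of the ball $\|u\|_{\mathcal A}\le\rho$. Its fixed point $u(h)$ is holomorphic in $h$ and satisfies $\|u(h)\|_{\mathcal A}\le C(\epsilon+|h|^2)$. Put
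$$\xi=h+u(h),\qquad F_h=F_\xi,\qquad\omega=\omega_S(\xi),\qquad\mathrm{ob}_S(h)=\Pi_1\omega .$$
The maps $F_h$ are distinct because $\Pi_0\xi=h$.

Since $R_S\omega=0$, the form $\omega$ is its own remainder in (13). Estimates (12), (13) and (17) give
$$\|\omega\|_2\le C(\epsilon+\rho)\|\omega\|_2+C\|\Pi_1\omega\|_2 .$$
For small $\rho$ and $\delta$ it follows that $\omega=0$ if and only if $\mathrm{ob}_S(h)=0$.

Suppose that $\omega=0$, and write $F_h$ and $f$ in a holomorphic chart. Then
$$Z_j(F_h-f)=-(Z_j-Z_j^0)f.\tag{19}$$
The right side has Lipschitz norm $O(\epsilon)$, and $\|F_h-f\|_\infty\le C(\epsilon+|h|)$. Proposition 2.1(ii) gives the estimate in statement 1.

Conversely, let $F$ be CR for $S$ and uniformly close to $f$, and put $\xi(x)=\log_{f(x)}F(x)$. The power series argument in Proposition 4.1 shows that $\xi\in\mathcal A_S^0$. Since $\omega_S(\xi)=0$, formula (15) gives $\|\xi\|_{\mathcal A}\le C(\epsilon+\|\xi\|_\infty)$. So for small $\mathcal N$ and $\delta$ we have $h=\Pi_0\xi\in\mathcal B$, and $\xi-h$ is the fixed point of (18). Thus $F=F_h$. $\square$

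**Proof of Theorem 1.** Here $\mathrm{ob}_S=0$, so $F=F_0$ is CR and $|F-f|_{3/2}\le C\epsilon$. For small $\delta$ it is an embedding. The space $(dF)^{-1}T''(G)$ contains $S$, and by semicontinuity its dimension is at most $\nu$. Hence $F$ induces $S$.

The holomorphic coordinates of $F$ satisfy $Z_jF=0$. If $S\in\Lambda^r$, Proposition 2.1(iii) gives $F\in\Lambda^{r+1/2}$. If also $f\in\Lambda^{r+1}$, we apply the same statement to (19) and obtain
$$|F-f|_{r+1/2}\le C_r\big(|S-S_0|_r+(1+|S-S_0|_r)\,\epsilon\big)\le C_r'|S-S_0|_r .\qquad\square$$

## 6. PROOF OF THEOREM 2.

For (a) and (b) we twist a $\mathbb P^1$-bundle by a closed form. This device is used in [BH], following earlier work of Hill.

Let $A$ be a holomorphic line bundle on a complex manifold $Y$. Let $X\to Y$ be the $\mathbb P^1$-bundle obtained by adding $\infty$ to its fibres, and let $w$ be the fibre coordinate in a local holomorphic frame. Given a holomorphic map $G'\to Y$ and a compact CR submanifold $M'\subset G'$, put
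$$G=G'\times_YX,\qquad M=M'\times_YX .$$

Let $S'$ be a smooth CR structure on $M'$ for which $M'\to Y$ is CR. Let $\omega$ be a smooth $\bar\partial_{S'}$-closed $(0,1)$-form with values in $A$. The vector fields
$$\partial_{\bar w},\qquad Z+\omega(Z)\partial_w\quad(Z\in S')$$
span a CR structure $S(S',\omega)$ on $M$. It is involutive because $\omega$ is closed. It extends smoothly across $w=\infty$ because $\partial_w$ is a holomorphic vector field on $\mathbb P^1$.

**Lemma 6.1.** *There is a $C^0$-neighborhood of the inclusion $M\subset G$, independent of $S'$ and $\omega$, with the following property. If it contains a $C^1$ map that is CR for $S(S',\omega)$, then $\omega=\bar\partial_{S'}\sigma$ for some $C^1$ section $\sigma$.*

**Proof.** Let $F$ be such a map, and put $g=w\circ F$ in a local frame. For $x\in M'$, the function $g(x,\cdot)$ is holomorphic and close to $w$ on the unit disc of a fixed metric on $A$. By Rouché's theorem it has exactly one zero $\sigma(x)$ there, and this zero is simple. The zero does not depend on the frame, so $\sigma$ is a global $C^1$ section.

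Differentiating $g(x,\sigma(x))=0$ gives $Zg+g_wZ\sigma=0$. The CR equation gives $Zg+g_w\omega(Z)=0$. Hence $Z\sigma=\omega(Z)$. $\square$

From now on let $Y=\mathbb P^3\times\mathbb P^3$, with homogeneous coordinates $(z,b)$. Let $L=\mathcal O(1,-1)$ carry the Fubini–Study metric. We denote by $T_z,T_b$ the tangent bundles of the two factors, and by $T_w$ the vertical tangent bundle of $X\to Y$. Pullbacks are denoted by the same letters. We use three facts.

**(F1)** On $\mathbb P^3$, the bundles $\mathcal O(j)$ and $T(j)$ have $H^1=0$ for all $j$, and $T(j)$ has no nonzero sections for $j\le-2$. This follows from the Euler sequence.

**(F2)** If $H^1(M,\cdot)$ vanishes for a holomorphic subbundle and for the quotient, then it vanishes for the bundle. To see this, solve in the quotient, lift the solution by a smooth splitting, and solve in the subbundle.

**(F3)** On the unit circle bundle of a Hermitian line bundle over a compact complex manifold, the Fourier components of the tangential complex are the Dolbeault complexes of the powers of that bundle. If the circle bundle is 1-pseudoconcave, a continuous closed form is exact as soon as all its Fourier components are. This follows from Fejér's theorem and Remark 3.3.

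**Proof of Theorem 2(a).** Let $G'$ be the total space of $L\oplus L$, with fibre coordinates $v=(v_1,v_2)$, and let $A=L^{-2}$. Consider the real-analytic section
$$s=\big(z_0\bar b_0/|b|^2,\ 0\big)$$
of $L\oplus L$. It is holomorphic in $z$. Its norm is $|z_0||b_0|/(|z||b|)\le1$, and equals $1$ at one point $y_0\in Y$. Put
$$M'_t=\{|v-s|=1+t\},\qquad M'=M_0' .$$
Thus $M'$ touches the zero section $v=0$, while $M_t'$ misses it for $t>0$.

The hypersurface $M\subset G$ is a bundle of 3-spheres $\Sigma_x$ over $X$. Let $X_b\subset X$ and $Q_b\subset M$ be the fibres over $b\in\mathbb P^3$. The fibres of $M'$ over the points $b$ are hyperquadrics of Levi signature $(1,3)$. Hence $M$ and all the $Q_b$ are 1-pseudoconcave.

The Bochner–Martinelli form
$$\omega=\frac{\bar v_1d\bar v_2-\bar v_2d\bar v_1}{(|v_1|^2+|v_2|^2)^2}$$
is a closed $L^{-2}$-valued form on $G'\setminus\{v=0\}$. It is not exact on $M_t'$ for $t>0$, because $\omega\wedge dv_1\wedge dv_2$ has nonzero integral over a sphere surrounding the origin.

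Transport the induced structure of $M_t'$ and the form $e^{-1/t}\omega$ to $M'$ by the map $v\mapsto s+(1+t)(v-s)$. Let $S_t$ be the resulting twisted structure on $M$. Since $|v|\ge t$ on $M_t'$, this family is $C^\infty$ up to $t=0$, where it is the induced structure. Lemma 6.1 gives $(*)$.

It remains to prove that $H^1(M,T'(G)|_M)=0$. By (F2), it suffices to show that $H^1(M,W)=0$ for $W=L,\ T_z,\ T_b,\ T_w$. We also include $W=\mathcal O$ for later use.

The direct image of $T_w$ on $Y$ is $L^{-2}\oplus\mathcal O\oplus L^2$, and all these bundles have zero higher direct images on $Y$. So (F1) gives
$$H^1(X_b,W\otimes L^j)=0\quad\text{for all }j,\tag{20}$$
$$H^0(X,W\otimes L^j)=0\quad\text{for }j\ge2,\quad\text{except that}\quad H^0(X,T_w\otimes L^2)=\mathbb C\,\partial_w.\tag{21}$$
Let $\alpha$ be a continuous closed $W$-valued $(0,1)$-form on $M$.

*Step 1: the moments of $\alpha$ vanish.* For a holomorphic polynomial $g(v)$ put
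$$I_g(x)=\int_{\Sigma_x}\alpha\wedge g(v)\,dv_1\wedge dv_2.\tag{22}$$
If $g$ is a monomial of degree $j$, then $I_g$ is a continuous section of $W\otimes L^{j+2}$ on $X$. It is holomorphic. Indeed, for a local test form $\psi$ of bidegree $(7,6)$ on the 7-fold $X$, closedness of $\alpha$ gives
$$\int_XI_g\,\bar\partial\psi=\pm\int_M\alpha\wedge\bar\partial(\psi\wedge g\,dv_1\wedge dv_2)=0 .$$
By (21), all these sections vanish, except possibly $I_1=c\,\partial_w$ when $W=T_w$.

Let $x_0\in X$ be the point over $y_0$ with $w=0$. Then $I_g(x_0)=g(0)I_1(x_0)$ for every polynomial $g$. Take
$$g_k(v)=\big(1-\tfrac12\langle v,s(y_0)\rangle\big)^k .$$
The origin lies on $\Sigma_{x_0}$, and $g_k(0)=1$. At all other points of $\Sigma_{x_0}$ we have $|g_k|<1$ and $g_k\to0$. Dominated convergence gives $I_1(x_0)=0$, and so $c=0$.

*Step 2: $\alpha$ is exact on each $Q_b$.* Since $s$ is holomorphic on $X_b$, the translation $\zeta=v-s$ identifies $Q_b$ with the unit sphere bundle of $L\oplus L$ over $X_b$. This is a circle bundle over $\mathbb P^1\times X_b$. The $j$-th Fourier component of $\alpha|_{Q_b}$ is a closed form with values in $\mathcal O(j)\boxtimes(W\otimes L^{-j})$.

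By (20) and the Künneth formula, its class lies in
$$H^1(\mathbb P^1,\mathcal O(j))\otimes H^0(X_b,W\otimes L^{-j}).$$
The class is therefore determined by its restrictions to the lines $\mathbb P^1\times\{x\}$. By Serre duality, these restrictions are detected by the integrals (22) with $g$ homogeneous of degree $-j-2$ in $\zeta$. They vanish by Step 1, and (F3) applies.

*Step 3: $\alpha$ is exact on $M$.* The same Fourier expansion shows that the CR sections of $W$ on $Q_b$, even in the sense of distributions, form the finite dimensional space
$$\mathcal K_b=\bigoplus_{j\ge0}\mathrm{Sym}^j\mathbb C^2\otimes H^0(X_b,W\otimes L^{-j})$$
of polynomials in $v$ with holomorphic coefficients. These spaces form a holomorphic bundle $\mathcal K$ on $\mathbb P^3$, whose local holomorphic sections are holomorphic sections of $W$ on $G$. It is a sum of bundles $\mathcal O(j)$ and $T(j)$, so $H^1(\mathbb P^3,\mathcal K)=0$.

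On each $Q_b$ let $u$ be the primitive of $\alpha$ orthogonal to $\mathcal K_b$. Locally in $b$, the pairs $(Q_b,W)$ form a smoothly trivial family of CR manifolds with CR bundles. By Remark 3.3, $u$ is continuous on $M$.

The closed current $\beta=\alpha-\bar\partial_{S_0}u$ vanishes along the fibres. In affine coordinates on $\mathbb P^3$ it thus has the form $\sum\beta_k\,d\bar b_k$. Closedness shows that each $\beta_k$ is CR along the fibres. Hence $\beta$ is a closed $\mathcal K$-valued $(0,1)$-current on $\mathbb P^3$.

This current is continuous. To see this, pair $\beta_k$ along the fibres with a smooth frame of $\mathcal K$ and integrate by parts. The only term with a derivative falling on $u$ is the $\bar b_k$-derivative of the pairing of $u$ with that frame. It vanishes because $u\perp\mathcal K$.

So $\beta=\bar\partial\gamma$ for a continuous section $\gamma$ of $\mathcal K$, and $\alpha=\bar\partial_{S_0}(u+\gamma)$. This proves (a) for $m=1$.

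For $m>1$, let $N\subset L$ be the unit circle bundle over $Y$. Its Levi signature is $(3,3)$. The product $M\times N^{m-1}$ is generic, 1-pseudoconcave and of codimension $m$ in the product of $G$ with $m-1$ copies of the total space of $L$. The product structures satisfy $(*)$, as one sees by restricting to $M\times\{\text{point}\}$ and projecting to $G$.

By (F2) and Fourier expansion along the new circles, the cohomological condition reduces to
$$H^1(M\times Y^{m-1},W\boxtimes W_1)=0 .$$
Here $W$ is as above, and $W_1$ is an exterior product of bundles from (F1), so that $H^1(Y^{m-1},W_1)=0$. Steps 1–3 apply with $X\times Y^{m-1}$ in place of $X$. Equality (20) persists, while $\mathcal K$ and the exceptional space in (21) are tensored with $H^0(Y^{m-1},W_1)$. The peak function argument is applied at every point of $\{x_0\}\times Y^{m-1}$. $\square$

**Proof of Theorem 2(b).** Let $G'$ be the total space of $L$, let $M'=N$, and let $A$ be trivial. Then $M=N\times\mathbb P^1$ is 3-pseudoconcave. For $W=L,T_z,T_b,T_w$ and all $j$, we have $H^1(Y\times\mathbb P^1,W\otimes L^j)=0$ by (F1). So $H^1(M,T'(G)|_M)=0$ by (F2) and (F3).

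Choose holomorphic coordinates $y$ near a point of $Y$ and a fibre coordinate $\zeta$ on $L$ such that
$$N=\{|\zeta|e^{\phi(y)}=1\},\qquad|\phi(y)|\le C_0|y|^2 .$$
Fix a real $\psi\in C_c^\infty$ with $\psi(0)=0$ and $\psi>4C_0$ on $1\le|y|\le2$. For small $t>0$ put
$$\psi_t(y)=t^2\psi(y/t),\qquad N_t=\{|\zeta|e^{\phi+\psi_t}=1\}.$$
On $N_t$ we have $|\zeta|=1$ over $y=0$, and $|\zeta|<1$ over $t\le|y|\le2t$. Let $\chi(y)$ equal $1$ for $|y|\le t$ and have support in $|y|<2t$. Then
$$\omega_t=\frac{\zeta}{1-\zeta}\,\bar\partial\chi=\sum_{j\ge1}\bar\partial(\chi\zeta^j)$$
is a smooth closed form on $N_t$.

Suppose that $\omega_t$ had a continuous primitive, with Fourier components $\sigma_j$. For $j\ge1$, the difference $\sigma_j-\chi\zeta^j$ would be a holomorphic section of $L^{-j}$, and hence zero. Then $\sigma_j=\zeta^j$ on the circle over $y=0$ for all $j\ge1$, contradicting Bessel's inequality.

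Transport the structure of $N_t$ and the form $c_t\omega_t$ to $N$ by $\zeta\mapsto e^{-\psi_t}\zeta$, where $c_t\ne0$ is so small that the form has $C^1$ norm at most $t$. Let $S_t$ be the twisted structure. Since $|\psi_t|_{1+\alpha}=O(t^{1-\alpha})$ for $0<\alpha<1$, we have $|S_t-S_0|_\alpha\to0$. Lemma 6.1 gives $(*)$. $\square$

**Proof of Theorem 2(c).** Work in charts $x$ on $M$ and $z$ on $G$, and let $Z_j$ be a smooth frame of $S_0$. Since $f$ is generic, there is a smooth complex vector field $T$ with $T(z\circ f)=(1,0,\dots,0)$.

Put $x_k=(2^{-k},0,\dots,0)$ and $\lambda_k=16^k$, and let $\theta_k$ be a unit characteristic covector at $x_k$. Call *packets* any sequence of functions
$$b_k\big(\lambda_k^{1/2}(x-x_k)\big)\,e^{\pm i\lambda_k\theta_k\cdot(x-x_k)},$$
where the $b_k$ are supported in the unit ball and bounded in $C^\infty$. For large $k$ their supports are disjoint. Since $\theta_k(Z_j)=O(|x-x_k|)$, applying $\lambda_k^{-1/2}Z_j$ or its transpose to packets gives packets.

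Let $u_k$ be the packets with the sign $+$ and a fixed amplitude $b$ such that $Z_1b(0)\ne0$. For a small $c>0$ put
$$u=c\sum_{k\ge k_0}\lambda_k^{-r-1/2}u_k,\qquad\phi_j=\frac{Z_ju}{1+Tu}.$$
On the support of $u_k$ we have $|\partial^\gamma\phi_j|\le C_\gamma c\,\lambda_k^{|\gamma|-r}$. The sequence $\lambda_k$ is lacunary, so $|\phi_j|_r\le Cc$.

Let $S$ be spanned by the fields $Z_j-\phi_jT$. They annihilate the components of $z\circ f+(u,0,\dots,0)$, which is an embedding and is smooth off the origin. Hence $S$ is a CR structure, and $|S-S_0|_r\le Cc$.

Let $g\in\Lambda^{r+\tau}$, $\tau>1/2$, be a CR function for $S$ near $0$, so that $Z_1g=\phi_1Tg$. Integrate this equation against $\bar\psi_k$, where $\psi_k=\lambda_k^{-1/2}Z_1u_k$. The right side gives
$$c\lambda_k^{-r}\big(Tg(0)+o(1)\big)\|\psi_k\|_2^2,\qquad\text{with }\ \|\psi_k\|_2^2\asymp\lambda_k^{-d/2}.$$
After integration by parts, the left side is $\lambda_k^{1/2}$ times the integral of $g$ against a packet. Packets oscillate with frequency $\lambda_k$, so this is $O(\lambda_k^{1/2-r-\tau-d/2})$. Therefore $Tg(0)=0$.

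If an embedding of class $\Lambda^{r+\tau}$ induced $S$, this would apply to all its holomorphic coordinates, and $T$ would belong to $S$ at the origin. But $S=S_0$ at the origin, and $T(z_1\circ f)=1$. This contradiction completes the proof. $\square$
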